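\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, enumitem, float}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mA}{\mathscr{A}}
\newcommand{\mE}{\mathscr{E}}
\newcommand{\mF}{\mathscr{F}}
\newcommand{\mG}{\mathscr{G}}
\newcommand{\mK}{\mathscr{K}}
\newcommand{\mM}{\mathscr{M}}
\newcommand{\mO}{\mathscr{O}}
\newcommand{\mP}{\mathscr{P}}

\title{Triple planes with $p_g=q=0$ by restriction to lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
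Faenzi, Polizzi and Vall\`es proved that a general triple plane with $p_g=q=0$ has one of twelve numerical types, I to XII, and that its Tschirnhausen bundle splits for the first three types and is a stable twisted Steiner bundle for the others. We deduce this theorem from Riemann--Roch, Noether's formula, duality and restriction to lines, with no generality assumption on the cover.

As complements, we rule out type XII and we prove, without a computer, that types I to VII occur.
\end{abstract}

{\renewcommand{\thefootnote}{}%
\footnotetext{\textit{Mathematics Subject Classification}: 14E20, 14J60}%
\footnotetext{\textit{Keywords and phrases}: Triple plane, Tschirnhausen bundle, Steiner bundle}}

\tableofcontents

\section*{Introduction}

Let $X$ be a smooth, connected, complex projective surface. A finite morphism $f \colon X \to \PP^2$ of degree $3$ is called a \emph{triple plane}. Following \cite{FPV}, we call it \emph{general} when its branch curve $B$ pulls back to $2R+R_0$, where $R$ is smooth and irreducible, $R \to B$ is the normalization, and $R_0$ is reduced. The trace splits $f_*\mO_X$ as $\mO_{\PP^2} \oplus \mE$, and the rank $2$ bundle $\mE$ is the \emph{Tschirnhausen bundle} of $f$. Put $b:=-c_1(\mE)$.

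This note gives a short proof of the main theorem of Faenzi, Polizzi and Vall\`es \cite[Proposition 2.11 and Theorem 2.12]{FPV}. The theorem says that a general triple plane with $p_g=q=0$ has $2 \le b \le 13$, and that $b$ determines its other numerical invariants; the resulting types are numbered I to XII. Moreover, $\mE$ is an explicit sum of line bundles when $b \le 4$, while for $b \ge 5$ it is stable and has a minimal resolution
\begin{equation*}
0 \to \mO_{\PP^2}(1-b)^{b-4} \to \mO_{\PP^2}(2-b)^{b-2} \to \mE \to 0,
\end{equation*}
so that $\mE(b-2)$ is a \emph{Steiner bundle}. We obtain all of this, for general and non-general covers alike, in Proposition \ref{prop:numerical} and Theorem \ref{thm:bundle}.

Triple planes with a branch curve of degree at most $14$ were studied by Du Val \cite{DV33,DV35}, and the modern theory of triple covers is due to Miranda \cite{Mi85} and Casnati--Ekedahl \cite{CE96}. More recent classifications, under different hypotheses, are in \cite{IPR,CM}. The only earlier proof of the theorem that we know is the original one. There, the invariants are computed from the singularities of $B$ and the classical correspondence formulas, and $b$ is bounded by means of the Enriques--Kodaira classification and the Miyaoka--Yau inequality. The bundle is then determined by Beilinson's theorem, a splitting criterion and Hoppe's criterion.

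None of these results is needed below. Our starting point, as in \cite{FPV}, is that $p_g=q=0$ makes all the cohomology of $\mE$ and of $\mE(b-3)$ vanish. It follows that restriction to \emph{any} line is bijective on the sections of $\mF:=\mE(b-2)$, so the evaluation map of $\mF$ can be examined one line at a time. For $b \ge 4$ this map is surjective and its kernel again has no cohomology. The same observation, used a second time, identifies the kernel with $\mO_{\PP^2}(-1)^{b-4}$. As for the range of $b$, both of its ends come from the positivity of the topological Euler number, which equals $4+\frac12(b-2)(13-b)$.

We add two complements. Type XII does not exist (Corollary \ref{cor:XII}), a fact that we have not found in the literature. Types I to VII do exist, as shown in \cite{FPV} with the help of \texttt{Macaulay2} for type VII; we derive this from Bertini's theorem (Propositions \ref{prop:I-V} and \ref{prop:VI-VII}). We do not reprove the finer results of \cite[\S\S 3--4]{FPV} on the individual surfaces and their moduli, and we do not decide whether types VIII to XI exist.

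The note is arranged as follows. In \S \ref{sec:basic} we prove two preliminary results, one on triple covers and one on vector bundles. The main theorem is deduced from them in \S \ref{sec:main}. The existence statements, on which nothing else depends, are in \S \ref{sec:existence}.

\section{Basic material} \label{sec:basic}

\subsection{Notation and conventions}

The ground field is $\CC$. We abbreviate $\mO_{\PP^2}$ to $\mO$ and regard Chern classes on $\PP^2$ as integers. A sheaf is \emph{acyclic} if all its cohomology groups, including $H^0$, are zero. Stability means slope stability. For a rank $2$ bundle $\mG$ on $\PP^2$ with Chern classes $c_1, c_2$, we have $\mG^\vee \simeq \mG(-c_1)$, and the Riemann--Roch formula reads
\begin{equation} \label{eq:RR}
\chi(\mG)=2+\tfrac12\, c_1(c_1+3)-c_2.
\end{equation}

Given a triple plane $f \colon X \to \PP^2$ with Tschirnhausen bundle $\mE$, we set
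\begin{equation*}
b:=-c_1(\mE), \qquad h:=c_2(\mE), \qquad H:=f^*L,
\end{equation*}
where $L \subset \PP^2$ is a line. Thus $H^2=3$, and the ramification divisor $R$ is linearly equivalent to $K_X+3H$. We write $g(H)$ for the arithmetic genus of $H$ and $e(X)$ for the topological Euler number of $X$.

\subsection{Invariants of a triple plane}

The next formulas are known, see \cite[Proposition 10.3]{Mi85} for $K_X^2$. We include a proof; the surjection on which it rests is the one used in \cite{CE96} to embed $X$ in $\PP(\mE^\vee)$.

\begin{lemma} \label{lem:invariants}
Every triple plane satisfies
\begin{equation*}
g(H)=b-2, \qquad K_XH=2b-9, \qquad K_X^2=2b^2-12b+27-3h.
\end{equation*}
\end{lemma}

\begin{proof}
From $1-g(H)=\chi(\mO_L)+\chi(\mE|_L)=3-b$ we get the genus. Adjunction then gives $K_XH=2b-9$, that is $RH=2b$.

By duality for the finite flat map $f$ we have $f_*\mO_X(R) \simeq (f_*\mO_X)^\vee$ as $f_*\mO_X$-modules. Inside this bundle, $\mE^\vee$ consists of the linear forms vanishing at $1$. We claim that the induced map $f^*\mE^\vee \to \mO_X(R)$ is onto. Let $A$ be the $3$-dimensional algebra of functions on a scheme-theoretic fibre of $f$. If the forms vanishing at $1$ did not generate the $A$-module $A^\vee$, there would be a non-zero $a \in A$ with $aA \subseteq \CC \cdot 1$. Then $a$ would be a non-zero scalar and $A=\CC$, which is absurd.

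Hence $f^*\mE \otimes \mO_X(R)$ has a nowhere vanishing section, and its second Chern class $3h-b\,RH+R^2$ is zero. So $R^2=2b^2-3h$, and expanding $K_X^2=(R-3H)^2$ finishes the proof.
\end{proof}

\subsection{Acyclic bundles and Steiner bundles}

\begin{lemma} \label{lem:lines}
Let $\mG$ be a vector bundle on $\PP^2$ with $\mG(-1)$ acyclic, and let $L$ be any line. Then $H^i(\mG) \to H^i(\mG|_L)$ is bijective for all $i$. In particular, the evaluation map $H^0(\mG) \otimes \mO \to \mG$ restricts on $L$ to the evaluation map of $\mG|_L$.
\end{lemma}

\begin{proof}
Take cohomology in $0 \to \mG(-1) \to \mG \to \mG|_L \to 0$.
\end{proof}

\begin{proposition} \label{prop:steiner}
Let $\mF$ be a rank $2$ bundle on $\PP^2$ with $\mF(-1)$ acyclic and $d:=c_1(\mF) \ge 0$. Then $\mF$ is a Steiner bundle, that is, there is an exact sequence
\begin{equation*}
0 \to \mO(-1)^d \to \mO^{d+2} \to \mF \to 0.
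\end{equation*}
\end{proposition}

\begin{proof}
Let $L$ be any line. The restriction sequence of $\mF(-1)$ and Serre duality give
\begin{equation*}
h^1(\mF(-1)|_L)=h^2(\mF(-2))=h^0(\mF(-d-1)) \le h^0(\mF(-1))=0.
\end{equation*}
So $\mF|_L$ is a sum of two line bundles of non-negative degree: it is globally generated, with $h^0=d+2$ and no higher cohomology. Since lines cover the plane, Lemma \ref{lem:lines} shows that $\mF$ has the same three properties. Evaluation therefore yields an exact sequence of vector bundles
\begin{equation*}
0 \to \mK \to \mO^{d+2} \to \mF \to 0,
\end{equation*}
in which $\mO^{d+2} \to \mF$ is bijective on all cohomology groups, both on $\PP^2$ and on $L$. Hence $\mK$ and $\mK|_L$ are acyclic.

The acyclicity of $\mK|_L$ means that $\mK(1)|_L \simeq \mO_L^d$. The acyclicity of $\mK$ allows us to apply Lemma \ref{lem:lines} to $\mK(1)$. So the evaluation map of $\mK(1)$ is an isomorphism along every line, and $\mK(1) \simeq \mO^d$.
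\end{proof}

\begin{remark}
Proposition \ref{prop:steiner} is a form of \cite[Proposition 1.13]{FPV}, which is proved with Beilinson's spectral sequence, as is the earlier criterion \cite[Proposition 3.2]{DK}. On $\PP^n$ with $n \ge 3$, Jardim and Martins \cite[Theorem 5.1]{JM} use Horrocks' splitting criterion instead. Lifting generators from a hyperplane is the idea behind Castelnuovo--Mumford regularity \cite[Lecture 14]{Mu66}, and our last step is an easy case of the classical fact that a bundle which is trivial on all lines is trivial \cite[Chapter I, \S 3.2]{OSS}.
\end{remark}

\section{Triple planes with $p_g=q=0$} \label{sec:main}

In this section $f \colon X \to \PP^2$ is a triple plane with $p_g(X)=q(X)=0$, not necessarily general. Since $H^i(\mO_X)=H^i(\mO) \oplus H^i(\mE)$, the bundle $\mE$ is acyclic. By Serre duality, so is $\mE^\vee(-3) \simeq \mE(b-3)$.

\subsection{The numerical invariants}

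\begin{proposition} \label{prop:numerical}
We have $2 \le b \le 13$ and
\begin{equation} \label{eq:numerical}
h=\tfrac12(b^2-3b+4), \qquad K_X^2=\tfrac12(b^2-15b+42), \qquad g(H)=b-2.
\end{equation}
In other words, the invariants of $f$ form one of the columns of Table $\ref{tab:types}$.
\end{proposition}

\begin{table}[H]
\centering
\begin{tabular}{c|cccccccccccc}
Type & I & II & III & IV & V & VI & VII & VIII & IX & X & XI & XII \\
\hline
$b$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$ & $9$ & $10$ & $11$ & $12$ & $13$ \\
$h$ & $1$ & $2$ & $4$ & $7$ & $11$ & $16$ & $22$ & $29$ & $37$ & $46$ & $56$ & $67$ \\
$K_X^2$ & $8$ & $3$ & $-1$ & $-4$ & $-6$ & $-7$ & $-7$ & $-6$ & $-4$ & $-1$ & $3$ & $8$ \\
$g(H)$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$ & $9$ & $10$ & $11$
\end{tabular}
\caption{The twelve numerical types} \label{tab:types}
\end{table}

\begin{proof}
The value of $h$ follows from $\chi(\mE)=0$ and \eqref{eq:RR}, and Lemma \ref{lem:invariants} gives the rest of \eqref{eq:numerical}. By Noether's formula,
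\begin{equation*}
e(X)=12-K_X^2=4+\tfrac12(b-2)(13-b).
\end{equation*}
This is at most $-2$ if $b \le 1$ or $b \ge 14$. But $q(X)=0$, so the odd Betti numbers of $X$ vanish and $e(X)>0$.
\end{proof}

\subsection{The Tschirnhausen bundle}

\begin{theorem} \label{thm:bundle}
The Tschirnhausen bundle of $f$ is as follows.
\begin{enumerate}[itemsep=2pt, label=\textnormal{\textbf{\roman*)}}]
\item In case \textnormal{I}, $\mE \simeq \mO(-1) \oplus \mO(-1)$.
\item In case \textnormal{II}, $\mE \simeq \mO(-1) \oplus \mO(-2)$.
\item In case \textnormal{III}, $\mE \simeq \mO(-2) \oplus \mO(-2)$.
\item In all the other cases $\mE$ is stable, and its sheafified minimal graded free resolution is
\begin{equation} \label{eq:resolution}
0 \to \mO(1-b)^{b-4} \to \mO(2-b)^{b-2} \to \mE \to 0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $b \in \{2,3\}$. By Lemma \ref{lem:lines} we have $h^0(\mE(1)) \ge \chi(\mE(1)|_L)=4-b>0$. A non-zero section of $\mE(1)$ vanishes on no curve, because $H^0(\mE)=0$. It therefore vanishes nowhere, because $c_2(\mE(1))=h-b+1=0$. The resulting sequence $0 \to \mO \to \mE(1) \to \mO(2-b) \to 0$ splits, as $H^1(\mO(b-2))=0$. This proves \textbf{i)} and \textbf{ii)}.

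Suppose that $b \ge 4$. Proposition \ref{prop:steiner} applies to $\mF=\mE(b-2)$, with $d=b-4$, and gives \eqref{eq:resolution}. For $b=4$ this is \textbf{iii)}. Line bundles on $\PP^2$ have no $H^1$, so \eqref{eq:resolution} induces a free resolution of $\bigoplus_k H^0(\mE(k))$, which is minimal since its matrix has linear entries.

Finally, if $b \ge 5$, every integer $k \le b/2$ satisfies $k \le b-3$, whence $h^0(\mE(k)) \le h^0(\mE(b-3))=0$. So no line bundle of degree at least $-b/2$ maps non-trivially to $\mE$, and $\mE$ is stable.
\end{proof}

The proof of the main theorem is now complete. We record two further consequences of \eqref{eq:numerical}.

\begin{corollary} \label{cor:XII}
There is no triple plane with $p_g=q=0$ of type \textnormal{XII}.
\end{corollary}

\begin{proof}
If $b=13$ then $e(X)=4$, so $H^2(X,\ZZ)$ modulo torsion is a unimodular lattice of rank $2$. In such a lattice the Gram determinant of any two classes is a square up to sign. However, $H^2K_X^2-(K_XH)^2=3 \cdot 8-17^2=-265$.
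\end{proof}

\begin{remark}
The table is stated in \cite[Proposition 2.11]{FPV} under the weaker assumption $p_g=q$. The proof of Proposition \ref{prop:numerical} covers this case too, since it uses only $\chi(\mO_X)=1$ and $e(X) \ge 0$. Indeed, if $p_g=q>0$ then $X$ is not ruled, and a non-ruled surface has $e(X) \ge 0$ by a theorem of Castelnuovo \cite[Theorem X.4]{Be96}.
\end{remark}

\section{Existence in cases I to VII} \label{sec:existence}

We use Bertini's theorem in the following form. If a finite-dimensional space of sections generates a vector bundle of rank $r$ on a smooth quasi-projective variety, then the zero scheme of a general member of that space is smooth of codimension $r$ at each of its points.

\subsection{A criterion for a cubic form to define a general triple plane}

We follow the construction of triple covers in \cite{Mi85,CE96}. Let $\mE$ be a rank $2$ bundle on $\PP^2$ with $c_1(\mE)=-b$, and let $\pi \colon \PP(\mE^\vee) \to \PP^2$ be the bundle of lines in the fibres of $\mE$. Denote by $\zeta$ the tautological class, so that $\pi_*\mO_{\PP(\mE^\vee)}(\zeta)=\mE^\vee$, and by $\ell$ the pull-back of a line. The relative canonical class is $K_\pi=-2\zeta+b\ell$.

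A section $\eta$ of $(S^3\mE^\vee)(-b)$ is a cubic form on the fibres of $\mE$. In terms of a local coordinate $z$ along the fibres of $\pi$, it defines two subschemes of $\PP(\mE^\vee)$:
\begin{equation*}
X=\{\eta=0\}, \qquad R=\{\eta=\partial \eta/\partial z=0\}.
\end{equation*}

\begin{lemma} \label{lem:criterion}
Assume that $\mE$ is acyclic, that $\mE^\vee$ is ample, and that $X$ and $R$ are smooth of codimension $1$ and $2$, respectively, at each of their points. Then $f:=\pi|_X$ is a general triple plane with $p_g=q=0$ and Tschirnhausen bundle $\mE$.
\end{lemma}

\begin{proof}
The class of $X$ is $3\zeta-b\ell$, so $X+K_\pi \sim \zeta$. Pushing forward the ideal sequence of $X$ and using relative duality, we obtain $R^1f_*\mO_X=0$ and
\begin{equation*}
0 \to \mO \to f_*\mO_X \to \mE \to 0.
\end{equation*}
As $\mE$ is acyclic, $X$ is connected and has $p_g=q=0$.

The divisor $R$ on $X$ has the ample class $(X+K_\pi)|_X=\zeta|_X$. Hence it is connected and, being smooth, irreducible. It is not a fibre of $\pi$, since $R\ell=\zeta(3\zeta-b\ell)\ell=2b>0$. A fibre contained in $X$ would be contained in $R$, so there is none. Thus $f$ is finite of degree $3$, with ramification divisor $R$.

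A non-zero binary cubic has at most one multiple root. So $R$ maps bijectively onto the branch curve $B$, and is its normalization. Since $R$ is reduced, $f^*B=2R+R_0$ with $R_0$ effective and $f_*R_0=B$. In particular $R_0$ is reduced.
\end{proof}

The assumptions on $\mE$ hold when $\mE=\mF^\vee(-2)$, with $\mF$ globally generated of rank $2$ and $\mF(-1)$ acyclic. In this situation $c_1(\mF)=b-4$ and $(S^3\mE^\vee)(-b)=(S^3\mF)(6-b)$.

\subsection{Triple planes of type I to V}

\begin{proposition} \label{prop:I-V}
General triple planes with $p_g=q=0$ exist for $2 \le b \le 6$.
\end{proposition}

\begin{proof}
For $b=2,3$ take $\mE=\mO(-1) \oplus \mO(1-b)$. For $b=4,5,6$ take $\mE=\mF^\vee(-2)$, where $\mF$ is the cokernel of a general map $\mO(-1)^{b-4} \to \mO^{b-2}$. Such a map drops rank in codimension $3$, so $\mF$ is locally free.

In each case $(S^3\mE^\vee)(-b)$ is globally generated, as observed in \cite{FPV}. Its sections therefore generate both $\mO_{\PP(\mE^\vee)}(3\zeta-b\ell)$ and the rank $2$ bundle of first-order jets of this line bundle along the fibres of $\pi$. The zero schemes of the sections induced by $\eta$ are $X$ and $R$. By Bertini's theorem, Lemma \ref{lem:criterion} applies to a general $\eta$.
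\end{proof}

\subsection{Triple planes of type VI and VII}

In these two cases $\eta$ will be the determinant of a pencil of $3 \times 3$ matrices moving over the plane.

\begin{proposition} \label{prop:VI-VII}
General triple planes with $p_g=q=0$ exist for $b=7$ and $b=8$.
\end{proposition}

\begin{proof}
Let $\mA$ be the rank $3$ kernel of a surjection $\CC^4 \otimes \mO \to \mO(1)$. Define a space of matrices $T$, a subbundle $\mM \subset T \otimes \mO$ and the integer $n=\operatorname{rk}\mM-2$ by
\begin{equation*}
\begin{array}{llll}
T=\CC^4 \otimes \CC^3, & \mM=\mA \otimes \CC^3, & n=7 & \text{if } b=7; \\[2pt]
T=S^2\CC^4, & \mM=S^2\mA, & n=4 & \text{if } b=8.
\end{array}
\end{equation*}
A local frame of $\mA$ identifies the fibres of $\mM$ with the $3 \times 3$ matrices if $b=7$, and with the symmetric ones if $b=8$. The determinant is a cubic form $\delta$ on $\mM$, with values in $\det \mA$ or in $(\det \mA)^{\otimes 2}$, that is, in $\mO(6-b)$. Taking three copies, or the symmetric square, of the surjection $\mO^4 \to \mA^\vee$, we get
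\begin{equation*}
0 \to \mO(-1)^{b-4} \to T^\vee \otimes \mO \to \mM^\vee \to 0.
\end{equation*}
So $\mM^\vee$ is generated by $T^\vee$, has first Chern class $b-4$, and $\mM^\vee(-1)$ is acyclic.

Choose general linear forms $\lambda_1,\ldots,\lambda_n$ on $T$. The induced map $\mO^n \to \mM^\vee$ drops rank in codimension $3$, hence nowhere. Its cokernel $\mF$ is a globally generated rank $2$ bundle with $c_1(\mF)=b-4$ and $\mF(-1)$ acyclic. Put $\mE:=\mF^\vee(-2)$, and let $\eta \in H^0((S^3\mF)(6-b))$ be the restriction of $\delta$ to $\mF^\vee \subset \mM$. The matrices of rank $1$ in $T$ form a projective variety of dimension $5$ if $b=7$ and $3$ if $b=8$. This is less than $n$, so no fibre of $\mF^\vee$ contains such a matrix.

It remains to check the assumptions of Lemma \ref{lem:criterion} on $X$ and $R$. Let $Z_0$ be the smooth variety of triples $(x,[m],P)$, where $x \in \PP^2$, $P$ is a $2$-dimensional subspace of the fibre $\mM_x$, and $m \in P$ has rank at least $2$. Consider its subschemes
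\begin{equation*}
Z_1=\{\delta(m)=0\}, \qquad Z_2=\{\delta(m)=0, \ \ d\delta_m|_P=0\},
\end{equation*}
where $d\delta_m$ is the differential at $m$ of the determinant on $\mM_x$. This differential is given by the adjugate of $m$, so it is non-zero when $m$ has rank $2$. Hence the pairs $(x,[m])$ with $\operatorname{rk} m=2$ form a smooth variety. Over it, $Z_1$ and $Z_2$ are the bundles of lines in $\mM_x/\CC m$ and in $(\ker d\delta_m)/\CC m$. They are therefore smooth, of codimension $1$ and $2$ in $Z_0$.

Let $\mP$ be the bundle on $Z_0$ with fibre $P$. The space $(T^\vee)^{\oplus n}$ generates $(\mP^\vee)^{\oplus n}$, and $(\lambda_1,\ldots,\lambda_n)$ is a general member of it. Its zero scheme on $Z_0$ is defined by the condition $P=\mF^\vee_x$, so it is $\PP(\mF)=\PP(\mE^\vee)$. Its zero schemes on $Z_1$ and $Z_2$ are then $X$ and $R$. By Bertini's theorem these are smooth of the required codimensions.
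\end{proof}

\begin{remark}
The surfaces behind this construction are classical. Sending $(x,[m])$ to $[m]$ maps $X$ onto the locus of rank $2$ matrices in the $\PP^{b-3}$ cut out by the $\lambda_i$. For $b=7$ this locus is a Bordiga surface, and for $b=8$ it is an Enriques surface isomorphic to a Reye congruence \cite{Co83}. The triple planes attached to these surfaces appear in \cite{DV35} and \cite[Proposition 3.12]{FPV} for $b=7$, and in \cite[Remark 3.19]{FPV} for $b=8$. Our contribution here is only the common verification.
\end{remark}

\end{document}
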